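# A short proof that fully popular matchings can be found in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matching in a marriage instance is *fully popular* if it is popular both when all vertices vote and when only one side votes. Kavitha proved that one can decide in linear time whether such a matching exists, and find a largest one. We give a short proof with a different algorithm. We compute a reference matching in two rounds of applications, rotate every preference list about the reference partner, and apply a single deletion rule. The same proof handles arbitrary forced and forbidden edges.

## 1. Introduction

Let $G=(A\cup B,E)$ be a bipartite graph with *agents* $A$ and *jobs* $B$, and put $V=A\cup B$. Each vertex $v$ has a strict order $\succ_v$ on its neighbors. Isolated vertices are discarded.

For a matching $M$, let $V(M)$ be the set of vertices it covers, and let $M(v)$ be the partner of $v$. We write $M(v)=\bot$ if $v$ is unmatched, and every vertex ranks $\bot$ last. Let $\mathrm{vote}_v(x,x')$ be $+1$, $0$ or $-1$ according as $x\succ_v x'$, $x=x'$ or $x\prec_v x'$.

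A matching $M$ is *popular* if $\sum_{v\in V}\mathrm{vote}_v(N(v),M(v))\le 0$ for every matching $N$. It is *$A$-popular* if the same holds with the sum restricted to $A$. It is *fully popular* if it is both.

**Theorem (Kavitha [9]).** *In time $O(|V|+|E|)$ one can decide whether $G$ has a fully popular matching and, if so, find one of maximum size.*

### Previous work

Abraham, Irving, Kavitha and Mehlhorn [1] characterized $A$-popular matchings. Popular matchings are characterized by dual vectors called witnesses [8, 10].

The only earlier proof of the theorem that I know is Kavitha's. Her algorithm first computes all popular edges, using [3]. It then builds a graph with two copies of each vertex and four copies of each edge, and computes a stable matching with forbidden edges there. It repeatedly forbids further edges, one component of the popular subgraph at a time. The analysis uses the lattice of stable matchings and a parity property of witnesses. The final stable matching projects to two possibly different matchings of $G$, and a sequence of lemmas comparing the two shows that one of them is popular.

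Heeger and Cseh [6] use witnesses to solve a related but different problem, with a single election in which agents have weight $c>3$ and jobs have weight $1$.

### What is new

The contribution is a simpler algorithm and proof, in three steps.

1. One explicit matching $T$ determines the witness of every fully popular matching at every vertex where the two matchings differ (Lemma 1).
2. Once the lists are rotated about $T$, one identity turns the witness inequalities into a stability-like condition. This describes *all* fully popular matchings (Lemma 2 and Proposition 3).
3. One deletion rule finds a largest matching satisfying this condition (Lemma 4).

The proof does not use popular edges, the lattice of stable matchings, half-integral matchings, or any other theorem about stable matchings. It uses only the two standard characterizations from which [9] also starts, and these are reproved in the appendix.

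As a by-product, the theorem extends to any sets of forced and forbidden edges (Corollary 5), which to my knowledge is new. For popular matchings, the problem with just two forced edges is NP-complete [4].

Two devices are borrowed. Signed parallel edges that encode witness values appear in [2, 9]. The deletion rule is the first phase of Irving's roommates algorithm [7], with forbidden edges treated as in [5].

## 2. Two standard facts

For an agent $a$, let $f(a)$ be its first choice, and put $F=f(A)$. Let $s(a)$ be its best neighbor outside $F$, or $\bot$ if there is none. Let $R$ be the set of edges $ab$ with $b\in\{f(a),s(a)\}$.

**Fact A ([1]).** *A matching $M$ is $A$-popular if and only if $M\subseteq R$ and $M$ covers $F$ and every agent $a$ with $s(a)\ne\bot$.*

**Fact B ([8, 10]).** *A matching $M$ is popular if and only if it has a witness, that is, a vector $\alpha\in\{0,\pm1\}^V$ such that*

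- (W1) *$\alpha_v=0$ for $v\notin V(M)$, and $\alpha_a+\alpha_b=0$ for $ab\in M$;*
- (W2) *$\alpha_a+\alpha_b\ge \mathrm{vote}_a(b,M(a))+\mathrm{vote}_b(a,M(b))$ for $ab\in E\setminus M$.*

## 3. The reference matching

Define a matching $T$ in two rounds. In the first round, every agent $a$ applies to $f(a)$. In the second round, every agent $a$ that is still unmatched applies to $s(a)$, provided $s(a)\neq\bot$. In each round, every job with applicants is matched to its favorite applicant. No job has applicants in both rounds.

Clearly $T\subseteq R$ and $T$ covers $F$. Moreover,

$$\text{every } ab\in R\setminus T \text{ has an end that prefers its } T\text{-partner to the other end.}\tag{1}$$

Indeed, if $a$ applied to $b$, then $b$ chose someone better. Otherwise $b=s(a)$ and $T(a)=f(a)$.

The matching $T$ need not be popular or $A$-popular. Its role is given by the next lemma.

**Lemma 1.** *Let $M$ be fully popular, with witness $\alpha$. If $M(v)\ne T(v)$, then $\alpha_v=\mathrm{vote}_v(T(v),M(v))$.*

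*Proof.* First suppose that $v$ prefers $T(v)$ to $M(v)$. Let $ab\in T\setminus M$ be the $T$-edge at $v$. We show that $\alpha_v=1$.

(i) Suppose $b=f(a)$. Then $a$ prefers $b$ to $M(a)$. By Fact A, $M(b)$ is another first-round applicant to $b$, so $b$ prefers $a$ to $M(b)$. Now (W2) gives $\alpha_a=\alpha_b=1$. This argument applies to every first-round edge of $T\setminus M$.

(ii) Suppose $b=s(a)$. By Fact A, $M(a)=f(a)$. So $a$ prefers $M$, and $v=b$. The $T$-edge at $f(a)$ is a first-round edge outside $M$, so $\alpha_{f(a)}=1$ by (i). Hence $\alpha_a=-1$ by (W1). Now (W2) for $ab$ reads $-1+\alpha_b\ge -1+1$, so $\alpha_b=1$.

Now suppose that $v$ prefers $u=M(v)$ to $T(v)$. Then $uv\in R\setminus T$, so by (1) the vertex $u$ prefers $T(u)$ to $v=M(u)$. By the first part $\alpha_u=1$, and (W1) gives $\alpha_v=-1$. ∎

## 4. Rotating the lists

Form a multigraph $H$ from $G$ by replacing each edge of $T$ with two parallel *twins*. Give each edge $e$ of $H$ a sign $\sigma_v(e)\in\{\pm1\}$ at each of its ends $v$:

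- if $e=uv\in E\setminus T$, then $\sigma_v(e)=\mathrm{vote}_v(T(v),u)$;
- the twins of $ab\in T$ have $(\sigma_a,\sigma_b)=(+1,-1)$ and $(-1,+1)$.

Thus, for every edge $e=uv$ of $H$,

$$\sigma_v(e)=+1\ \Rightarrow\ u\preceq_v T(v),\qquad\quad \sigma_v(e)=-1\ \Rightarrow\ u\succeq_v T(v).\tag{2}$$

Order the edges at $v$ by putting those with $\sigma_v=+1$ above those with $\sigma_v=-1$, and using $\succ_v$ within each group. Call this strict order $>_v$. It is the list of $v$ rotated so as to begin and end with $T(v)$. If $T(v)=\bot$, the list is unchanged.

An edge is *balanced* if its two signs are opposite. It is *blocking* if both signs are $-1$. Let $K$ be the multigraph on $V$ formed by the balanced edges. For a matching $P$ of $K$ and $v\in V(P)$, write $P_v$ for the edge of $P$ at $v$.

**Definition.** A matching $P$ of $K$ is *closed* if for every edge $e=uv$ of $K$, with its ends taken in either order,

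$$v\in V(P)\ \text{ and }\ e>_v P_v\quad\Longrightarrow\quad u\in V(P)\ \text{ and }\ P_u>_u e .$$

Call a matching $P$ of $K$ *compatible* if it covers both ends or neither end of each edge of $T$. Every closed matching is compatible. To see this, let $uv\in T$ and $v\in V(P)$. The top edge at $v$ is a twin $e$ of $uv$, so $e=P_v$ or $e>_vP_v$. In both cases $u\in V(P)$.

A compatible $P$ defines a matching $M_P$ of $G$. It consists of the pairs matched by $P$, together with the edges of $T$ whose ends are not covered by $P$. So

$$V(M_P)=V(P)\cup V(T).\tag{3}$$

Put $\alpha^P_v=\sigma_v(P_v)$ for $v\in V(P)$, and $\alpha^P_v=0$ otherwise.

**Lemma 2.** *Let $P$ be compatible. Then $\alpha^P$ is a witness of $M_P$ if and only if $P$ is closed and*

$$v\in V(P)\ \text{ and }\ P_v>_v e\qquad\text{for each end } v \text{ of each blocking edge } e.\tag{4}$$

*Proof.* Write $M=M_P$ and $\alpha=\alpha^P$. Condition (W1) holds because the edges of $P$ are balanced. For an edge $e$ of $H$ at $v$, define

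$$y_v(e)=\begin{cases}+1&\text{if } v\in V(P)\text{ and }P_v>_v e,\\ -1&\text{if } v\in V(P)\text{ and }e>_v P_v,\\ 0&\text{otherwise.}\end{cases}$$

We claim that if $e=uv$ and $u\ne M(v)$, then

$$\alpha_v-\mathrm{vote}_v(u,M(v))=\sigma_v(e)+y_v(e).\tag{5}$$

There are three cases.

- If $\alpha_v=0$, then $M(v)=T(v)$ and $y_v(e)=0$. Both sides equal $\sigma_v(e)$.
- If $\alpha_v=\sigma_v(e)$, then $e$ and $P_v$ lie in the same group. Hence $y_v(e)=-\mathrm{vote}_v(u,M(v))$.
- If $\alpha_v=-\sigma_v(e)$, then $y_v(e)=\alpha_v$ by the definition of $>_v$, and $\mathrm{vote}_v(u,M(v))=\alpha_v$ by (2). Both sides are $0$.

Add (5) over the two ends of an edge. This shows that (W2) is equivalent to the inequalities

$$\sigma_a(e)+\sigma_b(e)+y_a(e)+y_b(e)\ge0\tag{6}$$

for all edges $e=ab$ of $H$ whose ends are not partners in $M$.

If the ends of $e$ are partners in $M$, then (6) holds automatically. Such an $e$ is balanced. If its twin is in $P$, then $y_v(e)=-\sigma_v(e)$ at both ends. Otherwise $e\in P$ or $P$ covers neither end, and both $y$-values are $0$.

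So $\alpha$ is a witness exactly when (6) holds on all edges of $H$. If both signs are $+1$, then (6) is always true. On blocking edges it says $y_a(e)=y_b(e)=1$, which is (4). On balanced edges it says that $y=-1$ at one end forces $y=+1$ at the other, which is the definition of closed. ∎

Call an edge of $K$ *allowed* if it comes from an edge of $R$ and, at each of its ends, lies above all blocking edges at that end. Call a vertex *required* if it is an end of a blocking edge, or an agent $a$ with $s(a)\ne\bot$ and $T(a)=\bot$.

**Proposition 3.** *The fully popular matchings of $G$ are exactly the matchings $M_P$, where $P$ is a closed matching of allowed edges that covers all required vertices.*

*Proof.* Let $P$ be such a matching. It satisfies (4), so $M_P$ is popular by Lemma 2 and Fact B. Also $M_P\subseteq R$. By (3), $M_P$ covers $F$ and every agent $a$ with $s(a)\ne\bot$. So $M_P$ is $A$-popular by Fact A.

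Conversely, let $M$ be fully popular, with witness $\alpha$. For each $ab\in M$ with $\alpha_a=-\alpha_b\neq0$, put into $P$ the edge of $H$ that joins $a$ and $b$ and has signs $(\alpha_a,\alpha_b)$. This edge exists by construction if $ab\in T$, and by Lemma 1 otherwise. Then $P$ is a matching of $K$, and $V(P)=\{v:\alpha_v\neq0\}$.

If $v\notin V(P)$, then $M(v)=T(v)$ by Lemma 1. By (W1), this partner, if there is one, is also outside $V(P)$. Thus $P$ is compatible, $M=M_P$ and $\alpha=\alpha^P$.

By Lemma 2, $P$ is closed and satisfies (4). By Fact A and (3), its edges come from $R$, and it covers every agent $a$ with $s(a)\neq\bot$ and $T(a)=\bot$. So its edges are allowed and it covers all required vertices. ∎

## 5. A largest closed matching

**Lemma 4.** *In linear time one can find a closed matching $P^*$ of allowed edges such that $V(P)\subseteq V(P^*)$ for every closed matching $P$ of allowed edges.*

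*Proof.* We maintain a set of *live* edges, initially the allowed ones. Apply the following rule, with $u$ on either side of the graph, until it changes nothing.

> **Rule.** Let $e=uv$ be an edge of $K$, live or not. If no live edge at $u$ is strictly above $e$, kill all live edges at $v$ that are strictly below $e$.

At the end, let $U$ be the set of vertices that have a live edge. Let $P^*$ consist of the top live edge of each agent in $U$.

*Every closed matching $P$ of allowed edges stays live.* Otherwise, consider the first application of the rule that kills an edge of $P$. It has $e>_vP_v$. Since $P$ is closed, $P_u$ exists and $P_u>_ue$. But $P_u$ is still live, so the rule did not apply. Hence $V(P)\subseteq U$.

*$P^*$ is a matching with $V(P^*)=U$.* For $u\in U$, let $\pi(u)\in U$ be the other end of the top live edge of $u$. By the rule, this edge is the bottom live edge of $\pi(u)$. So $\pi(u)$ determines $u$, and $\pi$ is a permutation of $U$. Since $\pi$ switches sides, it maps $U\cap A$ bijectively onto $U\cap B$.

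*$P^*$ is closed.* Let $e=uv$ be an edge of $K$ with $v\in U$ and $e>_vP^*_v$. Since $P^*_v$ survived, $u$ has a live edge strictly above $e$. In particular, $u\in U$.

- If $u$ is an agent, then $P^*_u$ is its top live edge, so $P^*_u>_ue$.
- If $v$ is an agent, then $v$ has no live edge above $e$. By the rule, $u$ has no live edge strictly below $e$. As $e\notin P^*$, again $P^*_u>_ue$.

*Running time.* Store with each edge of $K$ its positions in the lists of its two ends. Each vertex has an upper pointer, starting at the top of its list, and a lower pointer, starting at the bottom.

Whenever the upper pointer of $u$ arrives at an edge $e=uv$, including at the start, apply the rule to $(u,e)$. That is, while the lower pointer of $v$ is strictly below $e$, kill its edge if it is live, and move the pointer up one step.

After that, the upper pointer of $u$ moves down one step as soon as $e$ is not live. Keep the vertices whose upper pointer must move in a queue. Killing an edge affects only its two ends, so the queue is updated in constant time.

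When the queue is empty, each upper pointer is at the top live edge of its list or past the end. So every pair $(u,e)$ to which the rule applies has been treated. Each pointer moves in one direction only, so the total time is $O(|V|+|E|)$. ∎

## 6. Proof of the theorem

The algorithm is as follows.

1. Compute $T$, the rotated lists, the allowed edges and the required vertices.
2. Compute $P^*$ by the rule of Lemma 4.
3. If $P^*$ covers all required vertices, return $M_{P^*}$. Otherwise report that there is no fully popular matching.

Steps 1 and 3 take a constant number of passes over the lists, and $H$ has at most $2|E|$ edges. With Lemma 4, the total time is linear.

By Proposition 3, any matching returned is fully popular. Conversely, let $M$ be any fully popular matching, and write $M=M_P$ as in Proposition 3. By Lemma 4, $V(P)\subseteq V(P^*)$. So $P^*$ covers all required vertices, and the algorithm returns $M_{P^*}$. By (3), $V(M)\subseteq V(M_{P^*})$, and hence $|M|\le|M_{P^*}|$. ∎

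The proof also shows that the output covers every vertex that any fully popular matching covers. For agents, this was shown in [9].

**Example.** Take the lists
$$a_0: b_1,\qquad a_1: b_1\succ b_0,\qquad b_0:a_1,\qquad b_1:a_1\succ a_0 .$$
Here $T=\{a_1b_1\}$. Let $t$ be the twin with sign $+1$ at $a_1$, and let $t'$ be the other twin. The rotated lists are $t>a_1b_0>t'$ at $a_1$ and $t'>a_0b_1>t$ at $b_1$. All edges are allowed, and no vertex is required. The rule with $u=a_0$ kills $t$, and with $u=b_0$ it kills $t'$. The output is $\{a_0b_1,a_1b_0\}$.

**Corollary 5.** *Given sets of forced and forbidden edges, one can find in linear time a largest fully popular matching that contains all forced edges and no forbidden edge, or decide that there is none.*

*Proof.* We may assume that the forced edges form a matching. Forcing $ab$ is the same as forbidding the other edges at $a$ and demanding that $a$ be covered. So it suffices to handle a set $X$ of forbidden edges and a set $Y$ of vertices that must be covered.

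The matching $M_P$ avoids $X$ exactly when no edge of $P$ comes from $X$ and $P$ covers the ends of all edges in $X\cap T$. By (3), it covers $Y$ exactly when $P$ covers $Y\setminus V(T)$. These conditions only shrink the set of allowed edges and enlarge the set of required vertices. The proof of Lemma 4 works for any set of allowed edges in $K$, so the algorithm and its analysis are unchanged. ∎

## Appendix: proofs of the standard facts

These known arguments are included for completeness.

**Proof of Fact A.** The stated condition says that $M$ covers $F$ and $M(a)\in\{f(a),s(a)\}$ for every agent $a$.

Let $M$ be $A$-popular. We claim that if an agent $a$ prefers a job $b$ to $M(a)$, then $b$ is matched to an agent whose first choice is $b$. Suppose not, and move $a$ to $b$. If $b$ had a partner $a'$, move $a'$ to $f(a')$ and unmatch any other agent still there. Either one agent gains and none loses, or two gain and at most one loses. This contradicts $A$-popularity.

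By the claim, every job in $F$ is matched to an agent whose first choice it is. So $F$ is covered, and $M(a)\in F$ implies $M(a)=f(a)$. If $M(a)\notin F$, then $M(a)\preceq_a s(a)$, and the claim rules out strict inequality.

Conversely, suppose the condition holds, and let $N$ be any matching. If $a$ prefers $N$ to $M$, then $N(a)\in F$. The agent $M(N(a))$ then loses its first choice in $N$, and so prefers $M$. The map $a\mapsto M(N(a))$ is injective, so $M$ is $A$-popular. ∎

**Proof of Fact B.** We use Egerváry's theorem [11, Chapter 17]. It says that in a bipartite graph with nonnegative integer edge weights $c$, the maximum weight of a matching equals the minimum of $\sum_v z_v$ over nonnegative integer vectors $z$ with $z_a+z_b\ge c(ab)$ on all edges.

Let $\mu$ be the indicator vector of $V(M)$, and set
$$c(ab)=\mathrm{vote}_a(b,M(a))+\mathrm{vote}_b(a,M(b))+\mu_a+\mu_b\ \ge 0 .$$
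Edges of $M$ have weight $2$. For every matching $N$,
$$\sum_{v\in V}\mathrm{vote}_v(N(v),M(v))=c(N)-\sum_{v\in V}\mu_v=c(N)-c(M).$$
So $M$ is popular exactly when it has maximum weight. By Egerváry's theorem, this holds exactly when some feasible $z$ vanishes outside $V(M)$ and has $z_a+z_b=2$ for all $ab\in M$. Under the substitution $\alpha=z-\mu$, these vectors $z$ are exactly the witnesses of $M$. ∎
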